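# Counting statistics of an adiabatic quantum pump with oscillating reservoir potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the charge transferred by a slowly driven coherent scatterer whose contacts carry finite dc and ac voltages. Moskalets and Büttiker found the mean current of this system, including a term due to the interference of the two drives. We extend their result to all cumulants, with error estimates, for any number of leads, arbitrary transparency and energy-dependent scattering. At fixed temperature the term of first order in the frequency $\omega$ is an explicit integral over time and energy. For two leads without magnetic field it contains only the frozen reflection amplitudes. At temperatures of order $\hbar\omega$ and below, we find the generating function in closed form when the instantaneous Fermi levels stay apart. It then has a further term of the same order, which is nonlocal in time. When the Fermi levels cross at zero temperature, the expansion in powers of $\omega$ fails. Each crossing adds a term $\omega\ln\omega$, which we compute and which first appears in the fourth cumulant.

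## I. Introduction

A slow cyclic deformation of a coherent conductor pumps charge, and it also rectifies any ac voltage present at the contacts [1]. Moskalets and Büttiker [2] treated the two effects together for $\hbar\omega\ll k_BT$ and found a third, interference contribution to the mean current. It arises from the energy dependence of the scattering and involves the first nonadiabatic correction $A$ to the Floquet scattering matrix. Later work expressed $A$ through Green functions and scattering states [3,4] and calculated the noise of slowly driven conductors [5,6].

The higher cumulants are understood in two limits. For instantaneous, energy-independent scattering, the Levitov–Lesovik determinant [7,8] leads to a matrix Riemann–Hilbert problem [9,10] or, for a static contact, to an eigenvalue problem [11]. The interference term vanishes in this limit. For weak coupling, the first-order term is the geometric phase of a master equation [12]. We know of no formula for all cumulants that allows strong coupling, energy dependence and finite bias at once.

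Here we derive such formulas. They are Eqs. (14) and (19) at fixed temperature, Eq. (25) at low temperature, and Eq. (29) for crossing Fermi levels.

Several tools are borrowed. Triangular factorization was applied to a biased energy-independent contact by Muzykantskii and Adamov [9]. Szegő-type theorems for slowly varying symbols, and their treatment by the Moyal product, are found in Refs. [13,14]. The analysis of a crossing follows the method of Landau and Widom [15].

Section II sets up the determinant, and Sec. III the adiabatic expansion. Section IV treats fixed temperature and works out the two-terminal case. Low temperatures are the subject of Sec. V, and crossings that of Sec. VI.

## II. General approach

Spinless noninteracting electrons pass through a scatterer with $N$ single-channel leads. We put $\epsilon=\hbar\omega$, $\tau=\omega t$ and $\iint=\int_0^{2\pi}d\tau\int dE$. Reservoir $\alpha$ has temperature $\Theta_\alpha$, in energy units, and a smooth periodic electrochemical potential $\mu_\alpha(\tau)$ of any mean, shape and amplitude. We let $\epsilon\to0$ at fixed $\mu_\alpha(\tau)$.

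A periodic drive couples only the energies of a ladder $E_0+k\epsilon$. The symbol Tr denotes the sum over leads and over the ladder, averaged over $E_0\in[0,\epsilon)$. With $\hat E=i\epsilon\partial_\tau$ and $F_\alpha(E)=1/(1+e^{E/\Theta_\alpha})$, the incoming states have the occupation

$$\hat n_\alpha=W_\alpha F_\alpha(\hat E)W_\alpha^\dagger,\qquad W_\alpha=e^{-i\Phi_\alpha(\tau)/\epsilon},\qquad \dot\Phi_\alpha=\mu_\alpha. \tag{1}$$

For a harmonic voltage this is the reservoir model of Ref. [2]. We write $f_\alpha(E,\tau)=F_\alpha(E-\mu_\alpha(\tau))$.

Our starting point is the determinant formula [7]. The long-time cumulants, per period, of the particle numbers gained by the reservoirs are the derivatives at $\lambda=0$ of

$$\mathcal F(\lambda)=\mathrm{Tr}\ln[1+\hat n(\hat U_F-1)],\qquad \hat U_F=e^{-\lambda}\hat S_F^\dagger e^{\lambda}\hat S_F. \tag{2}$$

Here $\hat S_F$ is the unitary Floquet scattering matrix and $\lambda=\mathrm{diag}(\lambda_\alpha)$. Cumulants per unit time follow on multiplying by $\omega/2\pi$.

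All functions of $\lambda$ are treated as power series, and **every estimate refers to each Taylor coefficient**, that is, to each cumulant. Inverses and logarithms are then finite sums at each order. The coefficients of $\mathcal F$ are real, since $\hat U_F^\dagger=e^\lambda\hat U_Fe^{-\lambda}$ and $e^\lambda$ commutes with $\hat n$.

A function $x(E,\tau)=\sum_kx_k(E)e^{-ik\tau}$, called a symbol, defines an operator $\hat x$ with amplitude $x_k(E)$ for the transition $E-k\epsilon/2\to E+k\epsilon/2$. We write $x\in\mathcal S_j$ if $x$ and all its derivatives are $O((1+|E|)^{-j})$, uniformly in $\epsilon$. The harmonics $x_k$ then decay faster than any power of $k$. We need four rules.

*(i) Products.* The symbol of $\hat x\hat y$ has the harmonics

$$(x\star y)_k=\sum_{a+b=k}x_a(E+b\epsilon/2)\,y_b(E-a\epsilon/2).$$

Taylor's formula gives

$$x\star y=xy+\frac{i\epsilon}{2}\{x,y\}+O(\epsilon^2),\qquad \{x,y\}=\partial_Ex\,\partial_\tau y-\partial_\tau x\,\partial_Ey. \tag{3}$$

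For $x\in\mathcal S_i$ and $y\in\mathcal S_j$ this expansion holds in $\mathcal S_{i+j}$.

*(ii) Traces and norms.* We have exactly $\mathrm{Tr}\,\hat x=(2\pi\epsilon)^{-1}\iint\mathrm{tr}\,x$. Each harmonic is a weighted shift. Summing over harmonics therefore bounds the operator, Hilbert–Schmidt and trace norms:

$$\|\hat x\|=O(1),\qquad \|\hat x\|_2=O(\epsilon^{-1/2}),\qquad \|\hat x\|_1=O(\epsilon^{-1}), \tag{4}$$

for $x\in\mathcal S_0$, $\mathcal S_1$ and $\mathcal S_2$, respectively.

*(iii) The frame of a reservoir.* The operator $W_\alpha^\dagger\hat xW_\alpha$ has the symbol $x(E+\mu_\alpha(\tau),\tau)$, up to an error that obeys (4) with an extra factor $\epsilon^2$.

The mean of $\mu_\alpha$ produces an exact energy shift, so in the proof we may take $\Phi_\alpha$ periodic. Put $x^\sigma=x(E+\sigma\mu_\alpha,\tau)$. The $\sigma$ derivative of $W_\alpha^\sigma\hat x^\sigma W_\alpha^{-\sigma}$ is unitarily equivalent to the operator with symbol

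$$\mu_\alpha\partial_Ex^\sigma-\frac i\epsilon(\Phi_\alpha\star x^\sigma-x^\sigma\star\Phi_\alpha).$$

This is $O(\epsilon^2)$, because even orders cancel in a scalar commutator. Integration over $0\le\sigma\le1$ proves the rule.

*(iv) Logarithms.* Call $X=O(\lambda)$ *admissible* if it is uniformly bounded, its diagonal entries in the lead index are trace class, and its other entries satisfy $\|X_{\alpha\beta}\|_2=O(\epsilon^{-1/2})$. Such operators form an algebra on which Tr is cyclic. Differentiation in $\lambda$ then shows that $\mathrm{Tr}\ln(1+X)$ is additive under products.

Say that a uniformly bounded $Z=O(\lambda)$ has *size* $\eta$, where $\eta=O(1/\epsilon)$, if $\|Z_{\alpha\alpha}\|_1=O(\eta)$ and $\|Z_{\alpha\beta}\|_2=O(\eta\epsilon^{1/2})$ for $\alpha\ne\beta$. Then

$$\mathrm{Tr}\ln(1+X+Z)=\mathrm{Tr}\ln(1+X)+O(\eta). \tag{5}$$

To see this, expand the difference into closed paths of lead indices. Every path contains an entry of $Z$. If that entry is off-diagonal, the path has a second off-diagonal step, and $|\mathrm{Tr}\,AB|\le\|A\|_2\|B\|_2$ applies.

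## III. Adiabatic approximation

We use the expansion of Ref. [2] in the following precise form:

$$\hat S_F=\hat S+\epsilon\hat A+\hat\rho,\qquad S-1,\ A\in\mathcal S_1,\qquad \|\hat\rho\|_2=O(\epsilon^{3/2}). \tag{6}$$

Here $S(E,\tau)$ is the frozen scattering matrix. Appendix 1 proves (6) for any smoothly driven sample with finitely many levels, wide-band leads and no frozen bound states. The coupling may have any strength.

Since $\|\hat x\|_2^2=(2\pi\epsilon)^{-1}\iint\mathrm{tr}\,x^\dagger x$, unitarity of $\hat S_F$ makes $S+\epsilon A$ unitary under $\star$ through order $\epsilon$. Unitarity also gives

$$(\hat U_F-1)_{\alpha\beta}=\sum_{\gamma\ne\alpha}(e^{\lambda_\gamma-\lambda_\alpha}-1)\,(\hat S_{F,\gamma\alpha})^\dagger\hat S_{F,\gamma\beta}. \tag{7}$$

Each term contains an off-diagonal entry of $\hat S_F$, and it contains two when $\alpha=\beta$. Thus (2) needs no regularization. Up to an operator of size $\epsilon$, $\hat U_F$ has the symbol $U+\epsilon U^{(1)}$, where

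$$U=e^{-\lambda}S^\dagger e^\lambda S,\qquad U^{(1)}=e^{-\lambda}\Big(A^\dagger e^\lambda S+S^\dagger e^\lambda A+\frac i2\{S^\dagger,e^\lambda S\}\Big). \tag{8}$$

By (5) we may use this symbol from now on.

The part of (2) linear in $\lambda$ can be evaluated at once with rules (ii) and (iii). At any temperature the dc current is

$$I_\alpha=\frac{e}{2\pi h}\iint\sum_{\beta\ne\alpha}(f_\beta\mathcal T_{\alpha\beta}-f_\alpha\mathcal T_{\beta\alpha})+O(\omega^2), \tag{9}$$

$$\mathcal T_{\alpha\beta}=|S_{\alpha\beta}|^2+2\epsilon\,\mathrm{Re}(S^*_{\alpha\beta}A_{\alpha\beta})+\frac{i\epsilon}2\{S^*_{\alpha\beta},S_{\alpha\beta}\}.$$

This is the current of Ref. [2] before $A$ is eliminated. Equation (22) of that preprint expresses $\mathrm{Re}(S^*_{\alpha\beta}A_{\alpha\beta})$ through $S$ for every $N$. Appendix 1 shows that this fails for $N=3$, so we keep $A$ in the general formulas.

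For the higher cumulants we reduce matrices to scalars. Let $\mathsf x=x+\epsilon x^{(1)}+O(\epsilon^2)$ be a matrix symbol such that $\mathsf x-1=O(\lambda)$ has diagonal entries in $\mathcal S_2$ and other entries in $\mathcal S_1$. Gaussian elimination with the product $\star$ gives exactly

$$\mathsf x=\mathsf l\star\mathsf p\star\mathsf r. \tag{10}$$

The factors $\mathsf l$ and $\mathsf r$ are unit lower and upper triangular, with off-diagonal entries in $\mathcal S_1$. The factor $\mathsf p=p+\epsilon p^{(1)}+O(\epsilon^2)$ is diagonal, with $\mathsf p-1\in\mathcal S_2$.

At zeroth order $x=lpr$, so the pivots $p_\alpha$ are ratios of successive leading minors of $x$. At first order

$$x^{(1)}=l^{(1)}pr+lp^{(1)}r+lpr^{(1)}+\frac i2\big(\{l,p\}r+l\{p,r\}+b[x]\big),$$

$$b[x]=\partial_El\;p\;\partial_\tau r-\partial_\tau l\;p\;\partial_Er. \tag{11}$$

Multiply by $l^{-1}$ on the left and by $r^{-1}$ on the right. The terms with $l^{(1)}$, $r^{(1)}$, $\{l,p\}$ and $\{p,r\}$ become strictly triangular, which leaves

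$$p^{(1)}_\alpha=\Big[l^{-1}\Big(x^{(1)}-\frac i2b[x]\Big)r^{-1}\Big]_{\alpha\alpha}. \tag{12}$$

Powers of one scalar function have vanishing brackets. The operator $\ln\hat{\mathsf p}_\alpha$ therefore has the symbol

$$\ln p_\alpha+\epsilon\,p_\alpha^{(1)}/p_\alpha+O(\epsilon^2)\quad\text{in }\mathcal S_2. \tag{13}$$

## IV. Cumulants at fixed temperature

Let all $\Theta_\alpha>0$ be fixed. The potentials are arbitrary and may coincide, so this section also covers leads with several channels.

Now $f_\alpha\in\mathcal S_0$, and rule (iii) gives $\|\hat n_\alpha-\hat f_\alpha\|=O(\epsilon^2)$. Replacing $\hat n$ by $\hat f$ in (2) makes an error of size $\epsilon$. The argument of the logarithm then has the symbol $\mathsf m=m+\epsilon m^{(1)}+O(\epsilon^2)$, where

$$m=1+f(U-1),\qquad m^{(1)}=fU^{(1)}+\frac i2\{f,U\}.$$

We factorize $\mathsf m$ as in (10). By rule (iv) the triangular factors drop out, and $\mathcal F=\sum_\alpha\mathrm{Tr}\ln\hat{\mathsf p}_\alpha+O(\epsilon)$. Equations (12) and (13) give our first result:

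$$\boxed{\begin{aligned}\mathcal F&=\mathcal F_0/\epsilon+\mathcal F_1+O(\epsilon),\qquad \mathcal F_0=\frac1{2\pi}\iint\ln\det m,\\ \mathcal F_1&=\frac1{2\pi}\iint\mathrm{tr}\;m^{-1}\Big(fU^{(1)}+\frac i2\{f,U\}-\frac i2b[m]\Big).\end{aligned}} \tag{14}$$

The term $\mathcal F_0$ is the time average of the stationary statistics and describes rectification. The term $\mathcal F_1$ contains the pump and interference contributions to every cumulant. Its part $b[m]$ is $O(\lambda^2)$ and is invisible in the mean current.

### A. Two terminals

Take $N=2$ without magnetic field, so that $S^T=S$ and $A^T=-A$ (see Appendix 1). Put $\lambda_1=\lambda$, $\lambda_2=0$ and $T=1-R=|S_{12}|^2$. Define

$$y_1=f_1(e^{-\lambda}-1),\qquad y_2=f_2(e^\lambda-1),\qquad u_\alpha=1+y_\alpha,\qquad \Delta=R+Tu_1u_2. \tag{15}$$

We identify $\{x,y\}$ with the two-form $dx\wedge dy$ and use the smooth one-forms $\varpi_\alpha=\mathrm{Im}(S^*_{\alpha\alpha}dS_{\alpha\alpha})$.

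The operator with entries $(\hat S_{F,1\alpha})^\dagger\hat S_{F,1\beta}$ is a projection. Since $A_{\alpha\alpha}=0$, Eq. (3) and unitarity give its symbol through order $\epsilon$ as

$$\begin{pmatrix}R-\epsilon t_1&q\\ q^*&T+\epsilon t_2\end{pmatrix},\qquad t_\alpha=\tfrac12d\varpi_\alpha.$$

Adding the two diagonal entries of the projection identity gives

$$|q|^2=RT+\frac\epsilon2(R-T)(t_1+t_2).$$

At zeroth order $q=S_{11}^*S_{12}=-S_{21}^*S_{22}$. Evaluating $\kappa=\mathrm{Im}(q^*dq)$ with both expressions and averaging, we find $\kappa=\frac T2(\varpi_2-\varpi_1)$. For a real symbol $g$, Eq. (3) gives

$$q^*\star g\star q=g|q|^2-\frac\epsilon2(g\,d\kappa+2\,dg\wedge\kappa)+O(\epsilon^2). \tag{16}$$

Through order $\epsilon$, the pivots of $\mathsf m$ are

$$\mathsf p_1=1+y_1\star(T+\epsilon t_1),\qquad \mathsf p_2=1+y_2\star(T+\epsilon t_2)+y_2\star q^*\star\mathsf p_1^{-1}\star y_1\star q.$$

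In particular $p_1=1+y_1T$ and $p_1p_2=\Delta$.

Because $\mathcal F$ is real, $\mathcal F_1=(2\pi)^{-1}\iint w$ with $w=\mathrm{Re}\sum_\alpha p_\alpha^{(1)}/p_\alpha$. Brackets of two real functions do not contribute to $w$. Using (16) with $g=y_1/p_1$, we obtain

$$\Delta\,w=y_1t_1+y_2t_2+\tfrac12y_1y_2(t_1+t_2-d\kappa)-\frac{y_2}{p_1}(dy_1-y_1^2dT)\wedge\kappa. \tag{17}$$

Where $R\ne0$, write $\phi_\alpha=\arg S_{\alpha\alpha}$. Then $\varpi_\alpha=R\,d\phi_\alpha$, $t_\alpha=-\frac12dT\wedge d\phi_\alpha$ and $\kappa=\frac12RT\,d(\phi_2-\phi_1)$. Equation (17) becomes $w=\sum_\alpha\xi_\alpha\wedge d\phi_\alpha$, with

$$\xi_1=-\frac{y_1\,dT}{2p_1}+\frac{y_2RT\,dy_1}{2p_1\Delta},\qquad \xi_2=-\frac{y_2(u_1\,dT+RT\,dy_1)}{2p_1\Delta}.$$

The identities $\Delta+y_2R=u_2p_1$ and $p_2=1+y_2Tu_1/p_1$ bring both to the same form:

$$\xi_\alpha=-\frac R{2\Delta}\,d\ln u_\alpha-\frac12\,d\ln\frac{p_\alpha}{u_\alpha}.$$

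At $R=0$ we have $p_\alpha=u_\alpha$, so $R^{-1}\ln(p_\alpha/u_\alpha)$ is smooth. Hence

$$w=-\sum_\alpha\frac{d\ln u_\alpha\wedge\varpi_\alpha}{2\Delta}-\frac12\,d\Big[\sum_\alpha\frac{\ln(p_\alpha/u_\alpha)}{R}\,\varpi_\alpha\Big]. \tag{18}$$

Both sides vanish in the interior of the set $R=0$, so by continuity (18) holds everywhere. The exact form integrates to zero, because $\varpi_\alpha\to0$ as $|E|\to\infty$. Finally, $u_\alpha$ depends only on $E-\mu_\alpha(\tau)$. We arrive at

$$\boxed{\mathcal F_1=\frac1{4\pi}\sum_{\alpha=1,2}\iint\frac{-\partial_E\ln u_\alpha}{R+Tu_1u_2}\;\Omega_\alpha,\qquad \Omega_\alpha=\mathrm{Im}\big[S^*_{\alpha\alpha}(\partial_\tau+\dot\mu_\alpha\partial_E)S_{\alpha\alpha}\big].} \tag{19}$$

The matrix $A$ has disappeared. Only the frozen reflection amplitudes near the moving Fermi levels enter, each differentiated along its own level.

The term of (19) linear in $\lambda$ is $\frac\lambda{4\pi}\iint(f_2\{R,\phi_2\}-f_1\{R,\phi_1\})$. In the notation of Ref. [2], $\phi_{1,2}=\gamma\mp\theta$. Expanding in the voltages then gives the pump and interference currents, Eqs. (29a) and (29c) of that paper. The next order in $\lambda$ gives the correction to the variance per period,

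$$\frac1{4\pi}\sum_\alpha\iint(-\partial_Ef_\alpha)\,[1-2f_\alpha-2T(f_\alpha-f_{\bar\alpha})]\,\Omega_\alpha,$$

where $\bar\alpha$ denotes the other lead.

## V. Cumulants at low temperature

For $\Theta_\alpha\lesssim\epsilon$ the Fermi functions are not slowly varying, and (14) does not apply. In this section we assume that the Fermi levels stay apart:

$$\mu_1(\tau)>\mu_2(\tau)>\dots>\mu_N(\tau)\quad\text{for all }\tau. \tag{20}$$

Let $\Theta=\max_\alpha\Theta_\alpha$ be bounded, possibly zero, and put $\eta=\epsilon+\Theta^2/\epsilon$.

We now apply the factorization (10) to $U+\epsilon U^{(1)}$. Thus $p_\alpha$ and $p_\alpha^{(1)}$ in this section are given by Sec. III with $x=U$ and $x^{(1)}=U^{(1)}$. Multiplying out shows that

$$1+\hat n(\hat{\mathsf l}\hat{\mathsf p}\hat{\mathsf r}-1)=[1+\hat n(\hat{\mathsf l}-1)]\,[1+\hat n(\hat{\mathsf p}\hat{\mathsf r}-1)]+Z,$$

$$Z=\hat n(\hat{\mathsf l}-1)(1-\hat n)(\hat{\mathsf p}\hat{\mathsf r}-1).$$

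The operator $Z$ contains $\hat n_\alpha\hat{\mathsf l}_{\alpha\beta}(1-\hat n_\beta)$ with $\alpha>\beta$. By (20) we can split $\mathsf l_{\alpha\beta}$ smoothly into a part vanishing for $E<\mu_\alpha+c$ and a part vanishing for $E>\mu_\beta-c$, with some $c>0$.

Let $x$ be the symbol of the first part in the frame of reservoir $\alpha$. It vanishes for $E<c$, and

$$\|F_\alpha(\hat E)\hat x\|_2^2=\frac1\epsilon\sum_k\int dE\,F_\alpha(E+k\epsilon/2)^2\,|x_k(E)|^2.$$

Harmonics with $|k|\epsilon\le c$ contribute $O(\epsilon^{-1}e^{-c/\Theta})$. The others contribute less than any power of $\epsilon$. The second part is estimated in the same way in the frame of reservoir $\beta$.

Including the error of rule (iii), and using $e^{-c/2\Theta}=O(\Theta^2)$, we get

$$\|\hat n_\alpha\hat{\mathsf l}_{\alpha\beta}(1-\hat n_\beta)\|_2=O(\eta\epsilon^{1/2}).$$

Each diagonal entry of $Z$ also contains an off-diagonal entry of $\hat{\mathsf p}\hat{\mathsf r}$. Hence $Z$ has size $\eta$. The two square brackets are triangular, and rule (iv) gives

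$$\mathcal F=\sum_\alpha\mathrm{Tr}\ln[1+\hat n_\alpha(\hat{\mathsf p}_\alpha-1)]+O(\eta). \tag{21}$$

It remains to evaluate one scalar term. We drop the index $\alpha$ and pass to the frame of the reservoir, at a cost $O(\epsilon)$. There $n=F(\hat E)$ and $\hat{\mathsf p}=e^X$, where $X$ has the symbol (13) shifted by $\mu(\tau)$. Put $M_\sigma=1+n(e^{\sigma X}-1)$. Differentiation in $\sigma$ gives

$$\mathrm{Tr}\ln M_1=\mathrm{Tr}(nX)+\int_0^1d\sigma\,\mathrm{Tr}[(N_\sigma-n)X], \tag{22}$$

$$N_\sigma=M_\sigma^{-1}ne^{\sigma X},\qquad N_\sigma-n=M_\sigma^{-1}n(e^{\sigma X}-1)(1-n).$$

In $\mathrm{Tr}(nX)$ we may replace $F$ by a step function. The difference between the two is odd in $E$, so the error is $O(\Theta^2/\epsilon)$.

Every term of the second trace in (22) contains both $n$ and $1-n$. Write it as a sum over the harmonics $k_i$ of the factors $X$, and let $K=1+\sum|k_i|$. The product of Fermi factors decays exponentially, on the scale $\Theta$, outside $|E|\le K\epsilon$. We may therefore replace every $X$ by its leading value at the Fermi level,

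$$\ell(\tau)=\ln p(\mu(\tau),\tau)=\sum_k\ell_ke^{-ik\tau}. \tag{23}$$

The error is $\epsilon^{-1}(K\epsilon+\Theta)^2$ times a rapidly decreasing function of the $k_i$, and it sums to $O(\eta)$.

With $X=\ell(\tau)$ the trace can be found exactly. Take $\Theta_\alpha>0$; the case $\Theta_\alpha=0$ follows by dominated convergence. The operator $N_\sigma$ is the unique solution of

$$(1-n)N_\sigma=ne^{\sigma\ell}(1-N_\sigma).$$

Let $\tilde n=F(\hat E-\sigma\Theta_\alpha\ell_0)$. For a function $y(\tau)$, detailed balance of the Fermi function gives

$$(1-n)\,y\,\tilde n=e^{\sigma\ell_0}\,n\,y^\sharp(1-\tilde n),\qquad y^\sharp_k=e^{k\epsilon/\Theta_\alpha}y_k.$$

The map $y\mapsto y^\sharp$ preserves products. Hence $N_\sigma=e^{-g}\tilde ne^g$ is the solution if $g-g^\sharp=\sigma(\ell-\ell_0)$. We take $g_0=0$ and $g_k=\sigma\ell_k/(1-e^{k\epsilon/\Theta_\alpha})$. Both $g$ and $g^\sharp$ are then smooth.

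The commutator $[\tilde n,g]$ is trace class, and $g$ commutes with $\ell$. Writing $e^{-g}\tilde ne^g-\tilde n=\int_0^1ds\,e^{-sg}[\tilde n,g]e^{sg}$, we obtain

$$\begin{aligned}\mathrm{Tr}[(N_\sigma-n)\ell]&=\mathrm{Tr}[(\tilde n-n)\ell]+\mathrm{Tr}([\tilde n,g]\,\ell)\\&=\frac{\sigma\Theta_\alpha}\epsilon\,\ell_0^2-\sum_kk\,g_k\ell_{-k}=\frac\sigma2\sum_kk\coth\frac{k\epsilon}{2\Theta_\alpha}\;\ell_k\ell_{-k}.\end{aligned} \tag{24}$$

The weight at $k=0$ is understood as its limit $2\Theta_\alpha/\epsilon$. Combining (21), (22) and (24) gives our second result:

$$\boxed{\begin{aligned}\mathcal F={}&\frac1{2\pi}\sum_\alpha\iint_{E<\mu_\alpha(\tau)}\Big(\frac{\ln p_\alpha}\epsilon+\frac{p_\alpha^{(1)}}{p_\alpha}\Big)\\&+\frac14\sum_\alpha\sum_{k=-\infty}^\infty k\coth\frac{k\epsilon}{2\Theta_\alpha}\;\ell_{\alpha,k}\,\ell_{\alpha,-k}+O\Big(\epsilon+\frac{\Theta^2}\epsilon\Big).\end{aligned}} \tag{25}$$

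The error is $O(\epsilon)$ at zero temperature and at every fixed ratio $\Theta/\epsilon$.

At $\Theta=0$ the second line becomes the Szegő sum $\frac12\sum_\alpha\sum_{k>0}k\,\ell_{\alpha,k}\ell_{\alpha,-k}$. It is nonlocal in time and even under reversal of the cycle. It is absent from the mean current, but in the higher cumulants it has the same order in $\omega$ as the pump and interference terms.

For the two-terminal scatterer of Sec. IV A, the 11 entry of $\hat U_F$ and the 22 entry of $\hat U_F^{-1}$ give, through order $\epsilon$,

$$\mathsf p_1=1+(e^{-\lambda}-1)(T+\epsilon t_1),\qquad \mathsf p_2^{-1}=1+(e^{-\lambda}-1)(T+\epsilon t_2).$$

Put $\Lambda=\ln(T+Re^\lambda)$. The form $\Lambda\,d\phi_\alpha$ is smooth, so Stokes' theorem turns the terms with $p^{(1)}$ in (25) into

$$\frac1{4\pi}\Big[\oint_{E=\mu_2(\tau)}\Lambda\,d\phi_2-\oint_{E=\mu_1(\tau)}\Lambda\,d\phi_1\Big]. \tag{26}$$

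As a check, let $\Theta\to0$ in (19). At the upper Fermi level $u_2=1$, and at the lower one $u_1=e^{-\lambda}$. Integrating over $u_1$ and $u_2$, respectively, reproduces (26). Thus (14) and (25) agree on the local term, and the Szegő sum is what the limit $\Theta\to0$ of (14) misses.

## VI. Crossing Fermi levels

Purely ac voltages violate (20). Let now $\Theta=0$, so that the $\hat n_\alpha$ are projections. Assume that the curves $E=\mu_\alpha(\tau)$ meet only two at a time and with different slopes, at points $z_j$.

Expanding (2) produces traces $\mathrm{Tr}(\hat n_{\alpha_1}\hat x_1\cdots\hat n_{\alpha_k}\hat x_k)$, where the $x_i$ are entries of $U+\epsilon U^{(1)}-1$. In the frame of reservoir $\alpha$, a harmonic of order $k$ of $[\hat n_\alpha,\hat x]$ is confined to $|E|\le|k|\epsilon/2$. This commutator therefore has trace norm $O(1)$, apart from the error of rule (iii). That error is $O(\epsilon)$ in trace norm, either directly for $x\in\mathcal S_2$ or after multiplication by another $\hat x_i$.

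Moving all the $\hat x_i$ to the right, we obtain

$$\mathrm{Tr}(\hat n_{\alpha_1}\cdots\hat n_{\alpha_k}\,\hat y)+O(1),$$

where $y\in\mathcal S_2$ is the ordinary product of the entries of $U-1$.

We split $y$ by a finite partition of unity. Each piece either meets at most one curve or is supported in a small disc around one $z_j$, and it lies on one side of every other curve. Its operator commutes with each $\hat n_\gamma$ up to trace norm $O(1)$. If the piece lies below or above the curve $\gamma$, rule (iii) then allows us to replace $\hat n_\gamma$ by 1 or 0, respectively.

If at most one distinct projection remains, rules (ii) and (iii) give $(2\pi\epsilon)^{-1}\iint f_{\alpha_1}\cdots f_{\alpha_k}\,y+O(1)$. If two remain, the product reduces cyclically to $(\hat n_\alpha\hat n_\beta)^a$ with $a\ge1$. Appendix 2 shows that

$$\mathrm{Tr}[(\hat n_\alpha\hat n_\beta)^a\hat y]=\frac1{2\pi\epsilon}\iint f_\alpha f_\beta\,y+\frac{\ln(1/\epsilon)}{4\pi^2}\,y(z_j)\,\mathcal I[t^a]+O(1), \tag{27}$$

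$$\mathcal I[g]=\int_0^1dt\,\frac{g(t)-(1-t)g(0)-t\,g(1)}{t(1-t)}.$$

The terms in $1/\epsilon$ add up to $\mathcal F_0/\epsilon$.

To sum the logarithms at $z_j$, let $\alpha,\beta$ be the crossing leads and $J$ the set of leads whose Fermi level lies above $z_j$. Choose rank-one projections $\pi_\alpha,\pi_\beta$ in $\mathbb C^2$ with $\mathrm{tr}\,\pi_\alpha\pi_\beta=t$. Put $\pi_\gamma=1$ for $\gamma\in J$ and $\pi_\gamma=0$ for the remaining leads.

A product of the $\hat n$ that reduces to $(\hat n_\alpha\hat n_\beta)^a$ corresponds to a product of the $\pi$ with trace $t^a$. Every other product has a trace independent of $t$, which $\mathcal I$ annihilates. The crossing therefore contributes $(4\pi^2)^{-1}\ln(1/\epsilon)\,\mathcal I[\ln D]$, where $D(t)$ is the determinant of $U(z_j)\otimes1$ compressed to the range of $\bigoplus_\gamma\pi_\gamma$.

Let $\Delta_J$ be the principal minor of $U(z_j)$ on $J$, with $\Delta_\emptyset=1$, and let $V$ be the Schur complement of that block. Then

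$$D(t)=\Delta_J^2\,(V_{\alpha\alpha}V_{\beta\beta}-t\,V_{\alpha\beta}V_{\beta\alpha})=D(0)\,(1-t+te^{-\nu_j}),$$

$$\nu_j=\ln\frac{\Delta_{J\cup\{\alpha\}}\,\Delta_{J\cup\{\beta\}}}{\Delta_J\,\Delta_{J\cup\{\alpha,\beta\}}}. \tag{28}$$

The derivative of $\mathcal I[\ln(1-t+te^{-\nu})]$ with respect to $\nu$ is

$$\int_0^1\frac{(1-e^{-\nu})\,dt}{1-t+te^{-\nu}}=\nu.$$

Hence $\mathcal I[\ln D]=\nu_j^2/2$, and we have our third result:

$$\boxed{\mathcal F=\frac{\mathcal F_0}\epsilon+\frac{\ln(1/\epsilon)}{8\pi^2}\sum_j\nu_j^2+O(1).} \tag{29}$$

Since $V_{\alpha\beta}V_{\beta\alpha}=O(\lambda^2)$, we have $\nu_j^2=O(\lambda^4)$. The first three cumulants contain no logarithm, for any number of leads.

For two terminals, $\nu_j=\ln[1+4R_jT_j\sinh^2(\lambda/2)]$, with $R_j$ and $T_j$ taken at the crossing. The fourth cumulant per period then contains

$$\frac3{\pi^2}\sum_j(R_jT_j)^2\,\ln\frac1\epsilon. \tag{30}$$

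The coefficient does not depend on how fast the voltage passes through zero. A logarithm of the same type is known for the Bessel determinant that describes a free-fermion domain wall [16].

## VII. Discussion

The decomposition of the mean current in Ref. [2] is the first Taylor coefficient of Eq. (14), which holds for every cumulant at fixed temperature. For two terminals without magnetic field, Eq. (19) shows that the frozen reflection amplitudes determine the whole first-order term.

At low temperature the higher cumulants have two features that the mean current lacks. Each Fermi level contributes a term that correlates different moments of the cycle, Eq. (25). At zero temperature, each crossing of two levels contributes a term $\omega\ln(1/\omega)$ to the cumulants per unit time, Eq. (29). From the fourth cumulant on, a pump with purely ac bias therefore has in general no expansion in powers of $\omega$.

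These results hold cumulant by cumulant and for noninteracting electrons. We have not computed the bounded term in (29), except for the mean current, where Eq. (9) applies. Nor do we treat the higher cumulants at zero temperature when two Fermi levels coincide throughout the cycle. That case leads to the matrix Riemann–Hilbert problem of Ref. [9].

## Appendix

### 1. The adiabatic expansion and the matrix $A$

Let a finite Hermitian matrix $H(\tau)$ describe the sample and a matrix $B(\tau)$ its coupling to wide-band leads. Both are smooth and periodic. The scattering problem has the exact solution

$$\hat S_F=1-iB^\dagger(\hat E-K)^{-1}B,\qquad K=H-\tfrac i2BB^\dagger.$$

It is unitary because $K-K^\dagger=-iBB^\dagger$.

Assume that $K(\tau)$ never has a real eigenvalue. Then $G=(E-K)^{-1}\in\mathcal S_1$, and Eq. (3) gives

$$(E-K)\star(G+\epsilon G^{(1)})=1+O(\epsilon^2),\qquad G^{(1)}=-\tfrac i2(G^2\dot KG-G\dot KG^2),$$

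with the remainder in $\mathcal S_0$. For small $\epsilon$ a Neumann series yields a right inverse of $\hat E-K$. The same construction for the adjoint yields a left inverse. Thus

$$(\hat E-K)^{-1}=(\hat G+\epsilon\hat G^{(1)})(1+\hat Y),\qquad \|\hat Y\|=O(\epsilon^2).$$

By (4), the term containing $\hat Y$ has Hilbert–Schmidt norm $O(\epsilon^{3/2})$. This proves (6), with $S=1-iB^\dagger GB$ and

$$A=\tfrac12\big(\dot B^\dagger G^2B-B^\dagger G^2\dot B\big)-\tfrac12B^\dagger\big(G^2\dot KG-G\dot KG^2\big)B. \tag{A1}$$

Expressions of this kind appear in Refs. [3,4]. For real $H$ and $B$ the matrix $G$ is symmetric, so $S^T=S$ and $A^T=-A$.

The frozen matrix does not determine $A$ for three leads. Let $\mathbf e=(1,1,1)^T/\sqrt3$, and let $C$ generate rotations about $\mathbf e$, so that $|C_{12}|=1/\sqrt3$. Take

$$H=\tfrac\Gamma2\,\mathbf e\mathbf e^T,\qquad B=\sqrt\Gamma\,e^{\tau C}.$$

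Then $S=1-i\Gamma G$ is independent of $\tau$, and all its Poisson brackets vanish. At $E=0$, however, $S_{12}=(1+i)/3$ and $A=4C/\Gamma$. Hence $\mathrm{Re}(S_{12}^*A_{12})\ne0$. The static sample with $B=\sqrt\Gamma$ has the same $S$ at all energies, and it has $A=0$.

### 2. The trace at a crossing

We prove (27) on a fixed ladder. All bounds are uniform in $E_0$.

We use standard facts about Weyl operators on the line with smooth, compactly supported symbols [17]. Conjugation by $e^{i\Phi/\epsilon}$, by a unitary change of variable, or by a linear canonical transformation transports the symbol by the corresponding area-preserving map. Weyl ordering may also be exchanged for standard ordering. Each of these operations makes an error of trace norm $O(1)$.

Commutators of such an operator with a step function of position or momentum also have trace norm $O(1)$. Indeed, in standard ordering, Fourier decomposition of the symbol writes them as superpositions of Hankel operators with rapidly decreasing smooth kernels, and a dilation removes $\epsilon$.

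Let $c(\tau)$ be a smooth cutoff, supported in a short interval and equal to 1 near the support of $y$. Up to a trace norm smaller than any power of $\epsilon$, $\hat y$ equals $c\hat yc$ and can be regarded as a Weyl operator on the line. By the commutator bound of Sec. VI, we may replace each $\hat n_\gamma$ by $c\hat n_\gamma c$ at a cost $O(1)$.

Summing the geometric series of occupied states gives the kernel of $c\hat n_\gamma c$:

$$c(\tau)c(\tau')\,e^{-i[\Phi_\gamma(\tau)-\Phi_\gamma(\tau')]/\epsilon}\Big[\frac i{2\pi(\tau-\tau'+i0)}+\text{smooth}\Big].$$

The smooth part has uniformly bounded derivatives and the phase factors are unitary, so it contributes trace norm $O(1)$.

Conjugate by $e^{i\Phi_\alpha/\epsilon}$. Since the slopes differ, there is a smooth local variable $s$ in which $\Phi_\beta-\Phi_\alpha=\text{const}\pm s^2/2$. The change of variable alters the Cauchy kernel only by a smooth kernel. We can then remove the cutoffs, again at a cost $O(1)$.

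The two projections have become $\vartheta(\hat p)$ and $\vartheta(\hat p\pm s)$, where $\hat p=-i\epsilon\partial_s$ and $\vartheta$ is the step function. A linear canonical transformation takes them to $P=\vartheta(\pm\hat p)$ and $Q=\vartheta(x)$, with the crossing at the origin. The trace in (27) is now

$$\mathrm{Tr}(PQ\hat y)+\mathrm{Tr}(Z\hat y)+O(1),\qquad Z=(QPQ)^a-QPQ.$$

In standard ordering the first trace is exactly the area term of (27).

On the half-line put $x=e^u$. The operator $QPQ$ becomes convolution with $i/[4\pi\sinh((\pm u+i0)/2)]$, whose Fourier transform is $t(\xi)=1/(1+e^{\mp2\pi\xi})$. Hence $Z$ has the kernel $(xx')^{-1/2}\zeta(\ln(x/x'))$. The function $\zeta$ is smooth and rapidly decreasing, and

$$\zeta(0)=\frac1{2\pi}\int d\xi\,(t^a-t)=\frac{\mathcal I[t^a]}{4\pi^2}.$$

In the variables $X=(x+x')/2$ and $v=(x'-x)/X$ the kernel is $\psi(v)/X$. Here $\psi$ is smooth and integrable on $(-2,2)$, with $\psi(0)=\zeta(0)$. With $\check y(X,r)=(2\pi)^{-1}\int dp\,e^{ipr}y(X,p)$ we have

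$$\mathrm{Tr}(Z\hat y)=\int_0^\infty dX\;\frac1\epsilon\int_{-2}^2dv\,\psi(v)\,\check y(X,Xv/\epsilon).$$

The range $X<\epsilon$ contributes $O(1)$. For $X>\epsilon$, the rapid decay of $\check y$ shows that the integrand of the $X$ integral equals

$$\frac{\zeta(0)\,y(X,0)}{X}+O\Big(\frac{\epsilon}{X^2}\Big).$$

Integration gives $\zeta(0)\,y(0,0)\ln(1/\epsilon)+O(1)$, which proves (27).
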